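\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Wl}{\mathcal{W}}
\newcommand{\Tl}{\mathcal{T}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}}

\begin{document}

\title{Isoperimetric Flexibility of\\ Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every closed symplectic manifold of dimension $2n\geq4$ we construct compatible metrics in which each integral cycle of dimension $3\leq d\leq 2n-1$ either has huge volume, or bounds a chain which is tiny in a fixed background metric. Hence all integral systoles and Almgren widths in these dimensions can be made arbitrarily large at once, and so can the Cheeger constant. The case $d=2n-1$ contains Buhovsky's theorem on the unboundedness of $\lambda_1$. The range of $d$ is sharp: on $\CP^n$, pseudoholomorphic curves rule out $d=1$ and $d=2$.
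\end{abstract}

\section{Introduction and Main Results}

This paper is about the restrictions which a symplectic form puts on the Riemannian metrics compatible with it. We first recall the spectral results from which the question grew.

\begin{theorem}[\cite{hersch,yangyau}]
On a closed orientable surface $\Sigma$, the first positive eigenvalue of the Laplacian satisfies
$\lambda_1(g)\,\mathrm{Area}(g)\leq8\pi(\mathrm{genus}(\Sigma)+1)$.
\end{theorem}

In higher dimensions the volume does not control $\lambda_1$~\cite{coldod}. Polterovich proposed to fix a symplectic form instead~\cite{pol}. Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq4$. A metric $g$ is \emph{compatible} (also called quasi-K\"ahler or almost K\"ahler) if $g=\omega(\cdot,J\cdot)$ for an almost complex structure $J$. All compatible metrics have the volume form $\omega^n/n!$.

For integrable $J$ there is rigidity. Then $\lambda_1$ is bounded in terms of $\omega$ if $[\omega]$ is rational~\cite{bly,pol}, and it is bounded on each K\"ahler class of a fixed complex manifold~\cite{yuan}. For general $J$, Polterovich found compatible metrics with large $\lambda_1$ on products with $\TT^4$. Mangoubi~\cite{man} did so on products with $\TT^2$, and noted that an obstruction to his method on other manifolds could be a new kind of symplectic rigidity. The conjecture stated in his paper was proved by Buhovsky.

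\begin{theorem}[\cite{buh}]\label{thm:buh}
Every $(M,\omega)$ has compatible metrics with arbitrarily large $\lambda_1$.
\end{theorem}

Thus $\omega$ does not bound $\lambda_1$. It does bound the volumes of some cycles.

\begin{theorem}[\cite{gro85}]\label{thm:gro}
For every $J$ compatible with the standard form on $\CP^n$ there is a $J$-holomorphic sphere in the class of a line. Its area in the metric $\omega(\cdot,J\cdot)$ is the symplectic area of a line.
\end{theorem}

The two theorems belong to one scale of questions. By Cheeger's inequality $\lambda_1$ is large once separating hypersurfaces are large, and Gromov~\cite{gro88} views the min-max volumes of $d$-cycles as non-linear eigenvalues, for each $d$. So we ask: \emph{in which dimensions $d$ can a symplectic form force the existence of essential $d$-cycles of bounded volume?} We answer this for integer coefficients.

By a \emph{chain} we mean a compactly supported integral current, for example an oriented submanifold or a Lipschitz chain with integer coefficients. Its volume $\Vol_g$, or mass, is counted with multiplicity. Fix any Riemannian metric $h$ on $M$. For a cycle $T$ put
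$$\Fill_h(T)=\inf\{\Vol_h(S):\ \partial S=T\},$$
which is $\infty$ if $T$ is not a boundary. Our main result is

\begin{theorem}\label{thm:main}
For every $\Lambda>0$ there is a compatible metric $g$ on $(M,\omega)$ such that
\begin{equation}\label{eq:main}
\Vol_g(T)\ \geq\ \Lambda\,\min\{1,\Fill_h(T)\}
\end{equation}
for all integral cycles $T$ of all dimensions $3\leq d\leq2n-1$. One can take $g$ equal to a given compatible metric outside a set of arbitrarily small volume.
\end{theorem}

The \emph{$d$-systole} is the infimal volume of a cycle which is non-zero in $H_d(M;\ZZ)$. The \emph{$d$-width} is the infimum, over sweepouts of $M$ by integral $d$-cycles, of the largest volume in the sweepout (see Section~\ref{sec:cor}).

\begin{corollary}\label{cor}
There are compatible metrics on $(M,\omega)$ for which the following are simultaneously as large as we wish:
\begin{enumerate}
\item the $d$-systoles, for all $3\leq d\leq2n-1$;
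\item the $d$-widths, for all $3\leq d\leq2n-1$;
\item the Cheeger constant, and hence $\lambda_1$.
\end{enumerate}
\end{corollary}

On $\CP^n$, for example, the $2$-systole and the total volume are the same for all compatible metrics, while all the even systoles between them can be made arbitrarily large. It is well known that a generic $J$ has no holomorphic submanifolds of intermediate dimension. The corollary shows that even the volume bounds which such submanifolds would give are false. In particular, if $n\geq3$ and $[\omega]$ is integral, then for every $k_0$ there is a compatible $J$ such that every submanifold dual to $k[\omega]$, $1\leq k\leq k_0$, has Riemannian volume as large a multiple of its symplectic volume as we please. For Donaldson's hypersurfaces~\cite{don} this ratio tends to $1$ as $k\to\infty$.

The range of dimensions cannot be enlarged.

\begin{theorem}\label{thm:sharp}
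On $\CP^n$, for large $\Lambda$, no compatible metric satisfies~\eqref{eq:main} for all $1$-cycles, and none satisfies it for all $2$-cycles.
\end{theorem}

Apart from Theorem~\ref{thm:buh}, the closest earlier results concern the systolic freedom of arbitrary Riemannian metrics, which was discovered by Gromov; see~\cite{babkatz,katzsuciu,freedman}, and~\cite{fralowe} for recent results on systoles and waists of locally symmetric spaces. Katz and Suciu~\cite{katzsuciu} make the $d$-systole modulo torsion large at fixed volume, for any $2\leq d<\dim M$. Theorem~\ref{thm:gro} shows that this does not carry over as it stands to compatible metrics. On the symplectic side, the special role of dimension two is also seen in Guth's theorem that there are no intermediate capacities~\cite{guth}.

We do not treat cycles modulo $2$. Nor do we know whether~\eqref{eq:main} can be achieved for $d=2$ on manifolds without pseudoholomorphic curves.

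\section{Overview of the Main Ideas}

As in \cite{pol,man,buh}, we shrink an isotropic direction and stretch its conjugate. In Darboux coordinates $(t,y,z)\in\RR\times\RR\times\RR^{2n-2}$ we use the compatible metric
\begin{equation}\label{eq:gK}
g_K=K^2dt^2+K^{-2}dy^2+|dz|^2 .
\end{equation}
We insert it near many parallel copies of $\{0\}\times\RR\times Y$, where $Y$ lies in the $z$-space. Cycles which cross these sets become expensive, but cycles which run along them become cheap. If $Y$ is a plane, the loss cancels the gain.

There is a good reason for this difficulty. The current $\varphi\mapsto\int_M\varphi\wedge\omega^{n-k}$ is a homologically non-trivial \emph{real} $2k$-cycle whose mass is the same for all compatible metrics. So Theorem~\ref{thm:main} is false over $\RR$, and a proof has to use integrality. We take a set $Y$ which behaves like a plane of codimension two modulo $p$, but has no real homology of degree $\geq2$ in the directions of that plane.

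Put $l=2n-4$ and write $z=(w,s)\in\RR^2\times\RR^l$. The norm of a form is always its comass. Let $p\geq2$ be an integer. A \emph{$p$-barrier with bound $B$} consists of a closed set $Y\subset\RR^{2+l}$, a number $\rho>0$, and smooth $1$-forms $\psi_{ij}=-\psi_{ji}$ on $\RR^{2+l}$, $1\leq i,j\leq l$, such that
\begin{itemize}
\item[1.] The set $V=\{\dist(\cdot,Y)<\rho\}$ and the supports of the $\psi_{ij}$ lie in $\{|w|\leq1\}$.
\item[2.] If a $2$-chain $R$ is supported off $Y$ and $\partial R$ is supported in $\{|w|>1\}$, then the winding number of $\partial R$ about $\{w=0\}$ is divisible by $p$.
\item[3.] $ds_i\wedge ds_j+d\psi_{ij}=0$ on $V$.
\item[4.] $|\psi_{ij}|\leq1$ and $|d\psi_{ij}|\leq B$ everywhere.
\end{itemize}

Property 2 gives the gain, for cycles whose multiplicity is not divisible by $p$. Properties 3 and 4 limit the loss. A monomial of degree $\geq3$ in $dy,ds_1,\dots,ds_l$ contains two factors $ds_i,ds_j$, so it can be corrected by an exact form so as to vanish where the metric was changed. This fails for $dy\wedge ds_i$, which is why $2$-cycles escape. To reach all multiplicities we let $p\to\infty$, and for this $B$ must not depend on $p$.

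Theorem~\ref{thm:main} is the combination of the next two statements.

\begin{theorem}\label{thm:deform}
Suppose that for some $B$ and every $p\geq2$ there is a $p$-barrier with bound $B$ in $\RR^{2+l}$. Then Theorem~\ref{thm:main} holds in dimension $l+4$.
\end{theorem}

\begin{theorem}\label{thm:barrier}
For all $l\geq0$ and $p\geq2$ there is a $p$-barrier in $\RR^{2+l}$ with bound $13\cdot4^l$.
\end{theorem}

They are proved in Sections~\ref{sec:deform} and~\ref{sec:barrier}. The topological part of the construction follows an idea from Dranishnikov's generalization of the Eilenberg--Borsuk theorem~\cite{dran}; the sets $Y$ are relatives of Pontryagin's surfaces. The uniform bound comes from coiling the barrier along Nash's spirals~\cite{nash}. Section~\ref{sec:cycles} lists the standard facts (F1)--(F4) on integral cycles which we use, and proves Corollary~\ref{cor} and Theorem~\ref{thm:sharp}.

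\section{Proof of Theorem~\ref{thm:deform}}\label{sec:deform}

In this section all cycles in $M$ have dimension $3\leq d\leq2n-1$. Set
$$\Psi(T)=\min\{1,\Fill_h(T)\}.$$
Convergence $T_j\to T$ means that $\Fill_h(T_j-T)\to0$. The function $\Psi$ is continuous, and each $\Vol_g$ is lower semicontinuous.

\subsection{Reduction to One Chart}

A \emph{marked chart} is a Darboux chart $(t,y,z)$ on an open set $U\subset M$, in which $t,y$ are conjugate, together with an open set $\Omega\Subset U$ and a choice of two of the coordinates $z_i$. We call these $w_1,w_2$, and call the others $s_1,\dots,s_l$. The coordinates $w_1,w_2$ need not be conjugate. A $d$-cycle $T$ is \emph{null} for the chart if
$$T(f\,dt\wedge dw_1\wedge dw_2\wedge ds_I)=0\qquad\text{for all }f\in C_c^\infty(\Omega),\ |I|=d-3 .$$
Equivalently, the forms $dt\wedge dw_1\wedge dw_2\wedge ds_I$ vanish on almost all tangent planes of $T$ in $\Omega$. The null cycles form a closed set.

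\begin{lemma}\label{lem:charts}
There are finitely many marked charts such that only zero cycles are null for all of them.
\end{lemma}

\begin{proof}
Let $P\subset\RR^{2n}$ be a $d$-plane. Both $P$ and its symplectic orthogonal are proper subspaces, so there are linear Darboux coordinates with $\partial/\partial y$ in neither. Then $dt|_P\neq0$ and $(t,z)$ is injective on $P$. Hence $dt$ and some $d-1\geq2$ of the $dz_i$ form a basis of $P^*$. Two of these $z_i$ are our $w_1,w_2$. The same choice works for planes near $P$, so finitely many choices serve all planes of dimensions $3,\dots,2n-1$. Now cover $M$ by finitely many open sets, each relatively compact in a Darboux chart, and make all these choices in each chart.
\end{proof}

\begin{proposition}\label{prop:step}
There is a constant $C_0$, depending only on $n$ and $B$, with the following property. Let $\Nl$ be the set of null cycles of a marked chart, let $\Wl$ be a closed set of cycles, and let $\Lambda,\eps>0$. If a compatible metric $g$ satisfies
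$$\Vol_g\geq2C_0\Lambda\Psi\quad\text{on }\Wl\cap\Nl,$$
then there is a compatible metric $g'$, equal to $g$ outside a set of volume less than $\eps$, which satisfies $\Vol_{g'}\geq\Lambda\Psi$ on $\Wl$.
\end{proposition}

This implies Theorem~\ref{thm:deform}. Indeed, let $\Nl_1,\dots,\Nl_N$ correspond to the charts of Lemma~\ref{lem:charts}, and put $\Wl_i=\bigcap_{k>i}\Nl_k$. Then $\Wl_0$ contains only zero cycles, $\Wl_{i-1}=\Wl_i\cap\Nl_i$, and $\Wl_N$ is the set of all cycles. Starting with any compatible $g_0$, we obtain compatible metrics $g_i$ with $\Vol_{g_i}\geq(2C_0)^{N-i}\Lambda\Psi$ on $\Wl_i$. The metric $g_N$ is the one we want.

The rest of the section proves the proposition. We identify $U$ with an open subset of $\RR^{2n}$.

\subsection{The Model Tube}

For each $p$ fix a $p$-barrier with bound $B$, and let $V'=\{\dist(\cdot,Y)<\rho/2\}$.

\begin{lemma}\label{lem:area}
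Let $R$ be a $2$-chain in $\RR^{2+l}$ whose boundary is supported in $\{|w|>1\}$ and has winding number not divisible by $p$. Then $R$ has area at least $\rho^2/16$ in $V'$.
\end{lemma}

\begin{proof}
Suppose not. By slicing, for some $r\in(\rho/4,\rho/2)$ the part $R_0$ of $R$ in $\{\dist(\cdot,Y)<r\}$ is a chain whose boundary lies in $\{\dist(\cdot,Y)=r\}$ and has length less than $\rho/4$. Decompose $\partial R_0$ into loops by (F4), and cone off each loop from one of its points. This gives a chain $R_1$ with $\partial R_1=\partial R_0$, at distance at least $\rho/8$ from $Y$. Then $R-R_0+R_1$ contradicts property 2.
\end{proof}

Choose a smooth function $\chi:\RR^{2n}\to[0,1]$ which equals $1$ on $\{|t|\leq\frac12,\ z\in V'\}$ and vanishes outside $\{|t|\leq1,\ z\in V\}$. Let
$$\Tl=\{|t|\leq3,\ |w|\leq3\}\subset\RR^{2n}.$$
Fix also a smooth $\kappa:[0,\infty)\to[0,1]$ with $\kappa=1$ on $[0,1]$, $\kappa=0$ on $[3,\infty)$ and $|\kappa'|\leq1$.

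\begin{lemma}\label{lem:forms}
For each coordinate monomial $dx_I$ of degree $\geq3$ on $\RR^{2n}$ there is a smooth form $\beta_I$, supported in $\Tl$, such that $dx_I+d\beta_I=0$ wherever $\chi\neq0$, and $|\beta_I|,|d\beta_I|\leq C(n,B)$.
\end{lemma}

\begin{proof}
If $dx_I=dv\wedge e$ with $v\in\{t,w_1,w_2\}$ and $e$ a signed monomial, take $\beta_I=-\kappa(|t|)\kappa(|w|)\,v\,e$. Otherwise $dx_I$ involves only $dy$ and the $ds_i$. Since its degree is at least three, $dx_I=ds_i\wedge ds_j\wedge e$. Take $\beta_I=\kappa(|t|)\,\psi_{ij}\wedge e$.
\end{proof}

\subsection{A Deformation of the Metric}

The constant $C_0$ must not depend on $g$. We therefore use several interlaced families of tubes, each adapted to $g$ on a small open set.

Cover $\overline\Omega$ by finitely many open sets $U_a\Subset U$, on each of which
$$\tfrac12q_a\leq g\leq2q_a$$
for a constant inner product $q_a$. Choose $\eta_a\in C_c^\infty(U_a)$ with values in $[0,1]$, such that the interiors $\Omega_a$ of the sets $\{\eta_a=1\}$ cover $\overline\Omega$.

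Apply the Gram--Schmidt process for $q_a$ to $dt,dw_1,dw_2,ds_1,\dots,ds_l,dy$, in this order. We obtain an affine isomorphism $F_a$ of $\RR^{2n}$ with these properties:
\begin{itemize}
\item it pulls the Euclidean metric back to $\mu_a^2q_a$ for some $\mu_a>0$;
\item its $t$-component depends only on $t$, its $w$-component only on $(t,w)$, and its $s$-component only on $(t,w,s)$.
\end{itemize}
Thus $F_a^{-1}(\Tl)=\{(t,w)\in D_a\}$ for a compact set $D_a\subset\RR^3$. After composing each $F_a$ with a dilation and a translation, we may assume that the $D_a$ are pairwise disjoint subsets of $(0,1)^3$, of total volume as small as we like. None of these choices depends on $p$.

Regard $v\in\ZZ^3$ as a vector in the $(t,w)$-directions. For $0<\delta<1$ set $F_{a,v}(x)=F_a(x/\delta-v)$. The tubes $F_{a,v}^{-1}(\Tl)$, for all $a$ and $v$, are pairwise disjoint. So
$$\chi_\delta=\sum_{a,v}\eta_a\cdot(\chi\circ F_{a,v})$$
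is a smooth function $M\to[0,1]$. If the $D_a$ are small enough, its support has volume less than $\eps$ for all $p$ and $\delta$.

Polar decomposition gives a smooth pointwise retraction $\mathfrak r$ from all metrics onto the compatible ones~\cite[Section 2.5]{mcdsal}. With $g_K$ as in~\eqref{eq:gK}, define
$$g_{p,\delta}=\mathfrak r\big((1-\chi_\delta)g+\chi_\delta\,g_K\big).$$
The number $K=K(p)$ will be chosen in Lemma~\ref{lem:gain}. The metric $g_{p,\delta}$ equals $g$ where $\chi_\delta=0$, and equals $g_K$ where $\chi_\delta=1$. For fixed $K$ its values stay in a compact set. Hence \emph{for fixed $p$ the metrics $g_{p,\delta}$ are bi-Lipschitz to $h$ uniformly in $\delta$.}

In the next two lemmas $p$ is fixed, and we consider $d$-cycles with
\begin{equation}\label{eq:seq}
\delta_j\to0,\qquad T_j\to T,\qquad \Vol_{g_{p,\delta_j}}(T_j)\leq\Lambda .
\end{equation}
In particular $\Vol_h(T_j)$ is bounded.

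\subsection{Estimation of the Loss}

\begin{lemma}\label{lem:loss}
There is $C_0=C_0(n,B)$ such that, for any $K$, \eqref{eq:seq} implies
$$\Vol_g(T)\leq C_0\liminf_j\Vol_{g_{p,\delta_j}}(T_j).$$
\end{lemma}

\begin{proof}
For $|I|=d$ put
$$e_{a,I}=(\delta/\mu_a)^dF_{a,v}^*dx_I,\qquad
\beta^\delta_{a,I}=(\delta/\mu_a)^d\sum_vF_{a,v}^*\beta_I .$$
The $e_{a,I}$ are the monomials of a $q_a$-orthonormal coframe, and do not depend on $v$ or $\delta$. In the metric $q_a$ we have $|d\beta^\delta_{a,I}|\leq C(n,B)$ and $|\beta^\delta_{a,I}|=O(\delta)$.

Let $\varphi$ be a smooth $d$-form on $M$ with $|\varphi|_g\leq1$. On $U_a$ write $\varphi=\sum_I\varphi_{a,I}e_{a,I}$, so that $|\varphi_{a,I}|\leq2^{d/2}$. Take $\tilde\eta_a\in C_c^\infty(U_a)$ with values in $[0,1]$, equal to $1$ on the support of $\eta_a$. Set
$$\varphi_\delta=\varphi+\sum_{a,I}\tilde\eta_a\,\varphi_{a,I}\,d\beta^\delta_{a,I}.$$
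The tubes are disjoint, so at most one index $a$ contributes at each point. Therefore $|\varphi_\delta|_g\leq C_0(n,B)$. By Lemma~\ref{lem:forms}, $\varphi_\delta=0$ wherever $\chi_\delta\neq0$. At all other points $g_{p,\delta}=g$. Hence $|\varphi_\delta|_{g_{p,\delta}}\leq C_0$ on $M$, and
$$T_j(\varphi_{\delta_j})\leq C_0\Vol_{g_{p,\delta_j}}(T_j).$$
Since the $T_j$ are cycles of bounded $h$-volume,
$$T_j(\varphi_{\delta_j})-T_j(\varphi)=-\sum_{a,I}T_j\big(d(\tilde\eta_a\varphi_{a,I})\wedge\beta^{\delta_j}_{a,I}\big)=O(\delta_j).$$
Also $T_j(\varphi)\to T(\varphi)$. Taking the supremum over $\varphi$ proves the lemma.
\end{proof}

\subsection{Estimation of the Gain}

Fix an index $a$, a function $f\in C_c^\infty(\Omega_a)$ with $0\leq f\leq1$, and $I\subset\{1,\dots,l\}$ with $|I|=d-3$. Let $\Pi=(t,w,s_I):U\to\RR^d$. For a $d$-cycle $T$ and $0<r<1$ put $T^r=T\res\{f>r\}$. The current $\Pi_\#T^r$ has top dimension in $\RR^d$, so it is given by an integer-valued function $\theta_T(r,\cdot)$. The function $\theta_T$ on $(0,1)\times\RR^d$ is additive in $T$, and
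\begin{gather}
\int\theta_T=T(f\,dt\wedge dw_1\wedge dw_2\wedge ds_I),\label{eq:theta1}\\
\int|\theta_T|\leq C\,\Vol_h(T),\qquad \int|\theta_T|\leq C\,\Fill_h(T),\label{eq:theta2}
\end{gather}
where $C$ depends only on $f$, $h$ and the chart. To see the last inequality, let $T=\partial S$. For almost every $r$, the chain $T^r$ differs from $\partial(S\res\{f>r\})$ by the slice of $S$ at $f=r$. The push-forward of a $(d+1)$-chain to $\RR^d$ is zero, so only the slice contributes, and (F3) applies.

We write $|\cdot|$ for Lebesgue measure. Since $\theta$ is integer-valued, \eqref{eq:theta2} gives
\begin{equation}\label{eq:theta3}
T_j\to T\quad\Longrightarrow\quad|\{\theta_{T_j}\neq\theta_T\}|\to0 .
\end{equation}

\begin{lemma}\label{lem:gain}
One can choose $K=K(p)$, independently of $a,f,I$ and $d$, so that \eqref{eq:seq} implies
$|\{\theta_T\notin p\ZZ\}|\leq\Lambda/p$.
\end{lemma}

\begin{proof}
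Fix $j$ for the moment and write $\delta=\delta_j$. Lengths and areas in $\RR^{2+l}$ are Euclidean.

\step{1} \emph{Slicing.} Slice $T_j^r$ by the map $(t,s_I)$ at a point $b\in\RR^{d-2}$, and push the slice forward by $z$. For almost all $(r,b)$ this gives a $2$-chain $R=R(r,b)$ in $\RR^{2+l}$. Up to a fixed sign, the multiplicity of $w_\#R$ is the restriction of $\theta_{T_j}$ to the corresponding $w$-plane. Let $\ell(r,b)$ be the length of $\partial R$. Applying (F3) to $f$ and then to $(t,s_I)$ gives
\begin{equation}\label{eq:ell}
\iint\ell(r,b)\,db\,dr\leq C\,\Vol_h(T_j),
\end{equation}
which is bounded in $j$.

Let $G_\delta\subset\RR$ be the set of $t$ for which the $t$-component of some $F_{a,v}$ lies in $[-\frac12,\frac12]$. It is a fixed $\ZZ$-periodic set of density $\tau_a>0$, scaled by $\delta$.

Suppose that $t\in G_\delta$, and let $Q$ be a closed square of the grid $\delta\ZZ^2$ in the $w$-plane. For the appropriate $v$, the $z$-component of $F_{a,v}(t,y,\cdot)$ is an affine isomorphism of $\RR^{2+l}$ under which the preimage of $\{|w|\leq1\}$ lies in $Q\times\RR^l$. This isomorphism does not depend on $y$, its $w$-component depends only on $w$, and its linear part is $\delta^{-1}$ times a fixed matrix. Let $V_Q$ be the preimage of $V'$. By Lemma~\ref{lem:area} there is $c>0$, depending only on $\rho$ and the maps $F_a$, with the following property:
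\begin{itemize}
\item[$(*)$] If the boundary of a $2$-chain $R'$ misses $Q\times\RR^l$, and the constant multiplicity of $w_\#R'$ on $Q$ is not divisible by $p$, then $R'$ has area at least $c\delta^2$ in $V_Q$.
\end{itemize}
Denote by $\alpha(r,b)$ the area of $R$ in the union of the disjoint sets $V_Q$.

\step{2} \emph{An estimate on one slice.} Decompose $\partial R$ into loops. Cone off those shorter than $\delta$, and subtract the cones from $R$ to get a chain $R'$. The cones have total area at most $\delta\ell$. So the multiplicities of $w_\#R$ and $w_\#R'$ differ on a set of area at most $\delta\ell$.

The remaining loops can be cut into at most $3\ell/\delta$ arcs of length at most $\delta/2$. The projection of each arc meets at most four squares. So the squares met by the projection of $\partial R'$ have total area at most $12\delta\ell$. Applying $(*)$ to the other squares, we get, for $t\in G_\delta$,
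\begin{equation}\label{eq:slice}
|\{w:\ \theta_{T_j}\notin p\ZZ\}|\ \leq\ 13\,\delta\ell+c^{-1}(\alpha+\delta\ell).
\end{equation}

\step{3} \emph{Integration.} At points of $\{f>0\}$ with $t\in G_\delta$ and $z\in\bigcup V_Q$ we have $\chi_\delta=1$, so $g_{p,\delta}=g_K$. In the metric $g_K$ the map $z$ is $1$-Lipschitz, and $|dt\wedge ds_I|=1/K$. By (F3),
$$\int_{\{t\in G_\delta\}}\alpha(r,b)\,db\leq K^{-1}\Vol_{g_{p,\delta}}(T_j)\leq\Lambda/K .$$
Integrating~\eqref{eq:slice} and using~\eqref{eq:ell}, we obtain
$$|\{\theta_{T_j}\notin p\ZZ\}\cap\{t\in G_{\delta_j}\}|\leq\frac{\Lambda}{cK}+O(\delta_j).$$
The indicator function of $G_\delta$ tends weakly-$*$ to the constant $\tau_a$, and $\{\theta_T\notin p\ZZ\}$ has finite measure. By~\eqref{eq:theta3}, the left side tends to $\tau_a|\{\theta_T\notin p\ZZ\}|$. Neither $c$ nor $\tau_a$ depends on $K$, so we can choose $K$ with $c\,\tau_aK\geq p$ for all $a$.
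\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

We show that one of the metrics $g_{p,\delta}$ can be taken as $g'$. Otherwise, for all $p$ and $\delta$ there is $T_{p,\delta}\in\Wl$ with
$$\Vol_{g_{p,\delta}}(T_{p,\delta})<\Lambda\Psi(T_{p,\delta}).$$
Fix $p$. By the uniform bi-Lipschitz bound and Lemma~\ref{lem:compact} below, along some sequence $\delta_j\to0$ these cycles converge to a non-zero cycle $T_p\in\Wl$. Lemma~\ref{lem:loss} gives
$$\Vol_g(T_p)\leq C_0\Lambda\Psi(T_p).$$
This bound is uniform in $p$. By Lemma~\ref{lem:compact} again, along some sequence $p\to\infty$ the $T_p$ converge to a cycle $T\in\Wl$ with
\begin{equation}\label{eq:contra}
\Psi(T)>0,\qquad\Vol_g(T)\leq C_0\Lambda\Psi(T).
\end{equation}

Take any $a,f,I$ as above. Where $\theta_{T_p}\neq0$, either $\theta_{T_p}\notin p\ZZ$ or $|\theta_{T_p}|\geq p$. So Lemma~\ref{lem:gain} and~\eqref{eq:theta2} give
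$$|\{\theta_{T_p}\neq0\}|\leq\frac{\Lambda+C\,\Vol_h(T_p)}{p}\longrightarrow0 .$$
By~\eqref{eq:theta3}, $\theta_T=0$ almost everywhere. Since the $\Omega_a$ cover $\Omega$, \eqref{eq:theta1} shows that $T\in\Nl$. Now~\eqref{eq:contra} contradicts the assumption on $g$. \qed

\section{Proof of Theorem~\ref{thm:barrier}}\label{sec:barrier}

For $l\leq1$ take $Y=\{w=0\}$ and $\rho=1$. Assume from now on that $l\geq2$.

A barrier can be \emph{shrunk} by a factor $\eps\leq1$: replace $Y$ by $\eps Y$, $\rho$ by $\eps\rho$, and $\psi_{ij}$ by $\eps^2$ times its pull-back under $z\mapsto z/\eps$. Properties 1 and 2 then hold with $\eps$ in place of $1$. Property 3 and $\sup|d\psi_{ij}|$ are unchanged, and $\sup|\psi_{ij}|$ is multiplied by $\eps$. So in place of $|\psi_{ij}|\leq1$ it is enough to know that the $\psi_{ij}$ are bounded.

\subsection{Construction of a Barrier}

We first allow the bound to depend on $p$.

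\step{1} Let $X=S^2\cup_pe^3$ be the Moore space, with base vertex $x_0$. Its only non-zero reduced homology group is $H_2(X)=\ZZ/p$. Let $E$ be an Eilenberg--MacLane complex $K(\QQ^N,2)$, $N=\binom l2$, with base vertex $e_0$. Let $c_0:\TT^l\to E$ classify the classes $[ds_i\wedge ds_j]$, $i<j$, on $\TT^l=\RR^l/\ZZ^l$.

The reduced integral homology groups of $E$ are $\QQ$-vector spaces. Their tensor and torsion products with $\ZZ/p$ vanish. By the K\"unneth formula, $H_*(E\times X,E\vee X;\ZZ)=0$. Both spaces are simply connected CW complexes. By Whitehead's theorem, \emph{$E\vee X$ is a strong deformation retract of $E\times X$.}

\step{2} Let $u_0:\RR^2\to S^2\subset X$ have degree one and be equal to $x_0$ on $\{|w|\geq\frac12\}$. Compose the map
$$\RR^2\times\TT^l\to E\times X,\qquad(w,s)\mapsto(c_0(s),u_0(w))$$
with the retraction, and call the result $(c_1,u_1)$. It is homotopic to $(c_0,u_0)$. The homotopy is stationary on $\{|w|\geq\frac12\}$, because this set is already mapped into $E\vee X$.

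On the open set $O=\{u_1\neq x_0\}\subset\{|w|<\frac12\}$ we have $c_1=e_0$. So $c_0$ is null-homotopic on $O$, and all the forms $ds_i\wedge ds_j$ are exact on $O$. Let $W$ be a contractible open neighborhood of $x_0$ in $X$. Then $Y_0=u_1^{-1}(X\setminus W)$ is a compact subset of $O$. Multiply a primitive of $-ds_i\wedge ds_j$ on $O$ by a function in $C_c^\infty(O)$ which equals $1$ near $Y_0$. Let $\psi_{ij}$ be the lift of this form to $\RR^{2+l}$, and let $Y$ be the preimage of $Y_0$. For small $\rho$ properties 1 and 3 hold. By periodicity, $\psi_{ij}$ and $d\psi_{ij}$ are bounded.

\step{3} Let $R$ be as in property 2, with winding number $\theta$. It defines a class in $H_2(\RR^{2+l}\setminus Y,\{|w|>1\})$. The map $u_0$ sends this class to $\theta\bmod p$ in $H_2(X,x_0)=\ZZ/p$. By the homotopy, so does $u_1$. But $u_1$ maps the complement of $Y$ into $W$, and $H_2(W,x_0)=0$. Hence $p$ divides $\theta$.

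\subsection{Making the Bound Uniform}

\begin{lemma}\label{lem:coil}
Suppose that a $p$-barrier satisfies $|d\psi_{ij}|\leq B_{ij}$. Let $1\leq k\leq l$ and $L>1$. Then there is a $p$-barrier with
$$|d\psi'_{kj}|\leq9+4B_{kj}/L\quad(j\neq k),\qquad|d\psi'_{ij}|\leq4B_{ij}\quad(i,j\neq k).$$
\end{lemma}

Apply the lemma for $k=1,\dots,l$ in turn, each time with $L$ larger than all the current bounds. The bound for a pair $i<j$ is at most $13$ after the $j$-th step, and each later step multiplies it by at most $4$. This proves Theorem~\ref{thm:barrier}.

\subsubsection{Proof of Lemma~\ref{lem:coil}}

In the space $\RR^3$ with coordinates $(w_1,w_2,s_k)$ consider the unit speed helix
$$\gamma(\sigma)=\big(\tfrac12\cos b\sigma,\ \tfrac12\sin b\sigma,\ \sigma/L\big),\qquad b=2\sqrt{1-L^{-2}},$$
with normal $\nu_1$ and binormal $\nu_2$. Let $H:\RR^{2+l}\to\RR^{2+l}$ replace $(w_1,w_2,s_k)$ by
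$$\gamma(s_k)+w_1\nu_1(s_k)+w_2\nu_2(s_k)$$
and keep the other coordinates. Along $\{w=0\}$ its differential is an isometry. Moreover, $H$ carries translations in $s$ to Euclidean motions, namely screw motions and translations. Hence for small $\eps<\frac18$ it embeds $\{|w|\leq4\eps\}$ properly in $\RR^{2+l}$, with image in $\{|w|<1\}$ and with $\|dH^{\pm1}\|\leq2$.

Write $(w',s')=H^{-1}$ on the image. Then $s'_j=s_j$ for $j\neq k$, and $|s'_k/L-s_k|\leq|w'|$. The function
$$\zeta=\kappa(|w'|/\eps)\,(s'_k/L-s_k),$$
extended by zero, is smooth and bounded. It satisfies
$$|d\zeta|\leq\frac2\eps\cdot3\eps+3=9,\qquad ds_k+d\zeta=\frac{ds'_k}{L}\ \text{ on }\{|w'|\leq\eps\}.$$

Shrink the given barrier by the factor $\eps$, keeping the notation $Y,\rho,V,\psi_{ij}$. Put $Y'=H(Y)$ and $\rho'=\rho/2$. For $i,j\neq k$ put
$$\psi'_{kj}=\zeta\,ds_j+L^{-1}H_*\psi_{kj},\qquad\psi'_{ij}=H_*\psi_{ij},$$
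where $H_*=(H^{-1})^*$, followed by extension by zero. These forms are bounded, and their differentials obey the stated bounds. The $\rho'$-neighborhood of $Y'$ lies in $H(V)$, and there
\begin{align*}
ds_k\wedge ds_j+d\psi'_{kj}&=L^{-1}H_*(ds_k\wedge ds_j+d\psi_{kj})=0,\\
ds_i\wedge ds_j+d\psi'_{ij}&=H_*(ds_i\wedge ds_j+d\psi_{ij})=0 .
\end{align*}
This gives properties 1 and 3.

For property 2, let $R$ miss $Y'$, and let $\partial R$ lie in $\{|w|>1\}$ and have winding number $\theta$. The coil $\{w'=0\}$ is properly isotopic to $\{w=0\}$ within $\{|w|\leq\frac12\}$, so $\partial R$ links it $\pm\theta$ times. For almost every $r\in(\eps,2\eps)$, the part $R_0$ of $R$ in $\{|w'|<r\}$ is a chain with boundary in $\{|w'|=r\}$. This boundary is homologous to $\partial R$ in the complement of the coil. Thus $H^{-1}_\#R_0$ misses $Y$, and its boundary lies in $\{|w|>\eps\}$ and has winding number $\pm\theta$. So $p$ divides $\theta$. A final shrinking gives $|\psi'_{ij}|\leq1$. \qed

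\section{Integral Cycles and Their Fillings}\label{sec:cycles}

\subsection{Compactness and Slicing}

We use the following classical results; see~\cite{ff} and~\cite[4.2--4.4]{fed}. The homology of integral currents agrees with singular homology, both on $M$ and on pairs of open subsets of Euclidean space.

\begin{itemize}
\item[(F1)] There are $c,C>0$, depending on $(M,h)$, such that every $d$-cycle $T$ with $d\geq1$ and $\Vol_h(T)\leq c$ has $\Fill_h(T)\leq C\,\Vol_h(T)^{1+1/d}$.
\item[(F2)] A sequence of $d$-cycles of bounded volume in $M$ has a subsequence which converges to an integral cycle $T$ in the integral flat norm. By (F1), this means that $\Fill_h(T_j-T)\to0$.
\item[(F3)] Almost all slices of a chain $T$ by a Lipschitz map $\phi$ to $\RR^k$ are chains. Slicing commutes with push-forward, and with $\partial$ up to sign. If $|d\phi_1\wedge\dots\wedge d\phi_k|\leq J$ on a Borel set, then the integral over $\RR^k$ of the volumes of the slices in this set is at most $J$ times the volume of $T$ in it. For $k=1$ and almost all $r$, the slice at $r$ is $\pm\big(\partial(T\res\{\phi>r\})-(\partial T)\res\{\phi>r\}\big)$.
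\item[(F4)] A $1$-cycle in Euclidean space is a countable sum of closed Lipschitz curves, which lie in its support and whose lengths add up to its length.
\end{itemize}

\begin{lemma}\label{lem:compact}
Let $T_j$ be non-zero cycles of positive dimension with $\Vol_h(T_j)\leq A\,\Psi(T_j)$ for a constant $A$. Then a subsequence converges to a cycle $T$ with $\Psi(T)>0$.
\end{lemma}

\begin{proof}
We may assume that all $T_j$ have the same dimension $d$. If $\Vol_h(T_j)\leq c$, then (F1) gives $1\leq AC\,\Vol_h(T_j)^{1/d}$. So $\Vol_h(T_j)$, and with it $\Psi(T_j)$, is bounded away from zero. Since $\Vol_h(T_j)\leq A$, we conclude by (F2) and the continuity of $\Psi$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}\label{sec:cor}

Take $h$ compatible, and let $g$ be given by Theorem~\ref{thm:main}.

\emph{Systoles.} A cycle which is not a boundary has $\Vol_g(T)\geq\Lambda$.

\emph{Widths.} We recall the definition~\cite{alm}. Let $(T_x)_{x\in Z}$ be a continuous family of $d$-cycles, where $Z$ is a closed oriented simplicial pseudomanifold of dimension $q=2n-d$. Subdivide $Z$ finely, and put $C_x=T_x$ at the vertices. By continuity and (F1) one can choose inductively, for each simplex $\sigma$ of positive dimension, a $(d+\dim\sigma)$-chain $C_\sigma$ of small volume with $\partial C_\sigma=C_{\partial\sigma}$. The sum of the $C_\sigma$ over the $q$-simplices is an integer multiple of $[M]$, independent of the choices. The family is a \emph{sweepout} if this multiple is not zero.

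We claim that for some $\eps_0=\eps_0(M,h)\in(0,1)$, every sweepout contains a cycle with $\Fill_h(T_x)\geq\eps_0$. Suppose that $\Fill_h(T_x)<\eps_0$ for all $x$. Subdivide so that $\Vol_h(C_\sigma)<\eps_0$ whenever $\dim\sigma>0$. At each vertex choose $D_x$ with $\partial D_x=T_x$ and $\Vol_h(D_x)<\eps_0$. Inductively, $C_\sigma-D_{\partial\sigma}$ is a cycle of volume $O(\eps_0)$. If $\eps_0$ is small and $\dim\sigma<q$, then by (F1) it bounds a chain $D_\sigma$ of volume $O(\eps_0)$. If $\dim\sigma=q$, it is a $2n$-cycle of small volume, and so it vanishes. Summing over the $q$-simplices gives $\sum C_\sigma=D_{\partial Z}=0$. This proves the claim, and by~\eqref{eq:main} the $d$-width of $g$ is at least $\Lambda\eps_0$.

\emph{The Cheeger constant.} Let $D\subset M$ be a smooth domain with $\Vol(D)\leq\frac12\Vol(M)$. The fillings of $\partial D$ are the chains $D+k[M]$, $k\in\ZZ$, so $\Fill_h(\partial D)=\Vol(D)$. Hence
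$$\frac{\Vol_g(\partial D)}{\Vol_g(D)}\geq\Lambda\min\Big\{1,\frac2{\Vol(M)}\Big\}.$$
By Cheeger's inequality~\cite{cheeger}, $\lambda_1(g)$ is at least a quarter of the square of the right side. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Changing $h$ changes $\Fill_h$ by a bounded factor, so let $h$ be the Fubini--Study metric. Let $A$ be the area of a line, and let $g=\omega(\cdot,J\cdot)$ be compatible. Theorem~\ref{thm:gro} gives a $J$-holomorphic map $u:S^2\to\CP^n$ of area $A$ which is not null-homologous. This settles $d=2$.

For $d=1$ we use Hersch's balancing argument~\cite{hersch}. The map $u$ is weakly conformal, with area measure $\mu=u^*\omega$. After a M\"obius transformation, the three coordinate functions of the unit sphere have zero $\mu$-mean. One of them, $x$, satisfies $\int x^2d\mu\geq A/3$. Since $|x|\leq1$, we get $\int x_+d\mu=\int x_-d\mu\geq A/6$. It follows that
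$$A/12\leq\mu\{x>r\}\leq5A/6\qquad\text{for }0<r<1/12 .$$
The Dirichlet energy of $x$ is conformally invariant and equals $8\pi/3$. By the coarea formula and the Cauchy--Schwarz inequality, for some such $r$ the cycle $T=\partial\,u_\#\{x>r\}$ has
$$\Vol_g(T)\leq12\sqrt{8\pi A/3}.$$
If $\partial S=T$, then $S(\omega)\in\mu\{x>r\}+A\ZZ$. Therefore $\Vol_h(S)\geq|S(\omega)|\geq A/12$, and $\Fill_h(T)\geq A/12$. Both bounds are independent of $g$, so~\eqref{eq:main} fails for large $\Lambda$. \qed

\end{document}
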